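# A short proof of Hoang's theorem on discrete harmonic functions in the quarter plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang described all harmonic functions of a centred quadrant walk with small positive jumps in terms of two conformal maps, which he obtained by quasiconformal welding. We reverse the argument. A compactness argument gives one positive harmonic function, and its two boundary generating functions turn out to be the conformal maps. The proof uses only Donsker's theorem and textbook analysis. It removes two of Hoang's three technical hypotheses, and needs the third only for the geometric interpretation of the maps. We also show that the scaling limit in the theorem requires, in general, a slowly varying factor. This factor can be dropped under a logarithmic moment condition.

## 1. The theorem

### Setting

Let $Z=(Z_1,Z_2)$ have law $(p_{k,\ell})$ on $\mathbb Z^2$. We assume throughout:

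**(H)** $Z_1,Z_2\le 1$, $\mathbb EZ=0$, and the covariance matrix of $Z$ is finite and invertible.

This follows from hypotheses (H1)–(H4) of [H], since (H2) there forbids a support contained in a line through $0$. Put
$$\sigma_i^2=\mathbb EZ_i^2,\qquad \theta=\arccos\frac{-\mathbb EZ_1Z_2}{\sigma_1\sigma_2}\in(0,\pi),\qquad \nu=\frac\pi\theta,$$
$$K(x,y)=xy-\sum p_{k,\ell}\,x^{1-k}y^{1-\ell}.$$

Let $\mathbb N=\{1,2,\dots\}$, and let $\mathbb D$ be the open unit disc. A function $g:\mathbb Z^2\to\mathbb R$ is *harmonic* if it vanishes outside $\mathbb N^2$ and $g(z)=\mathbb E\,g(z+Z)$ for $z\in\mathbb N^2$. Each of these equations has finitely many terms. The generating function and Laplace transform of $g$ are
$$G(x,y)=\sum g(i,j)x^{i-1}y^{j-1},\qquad \mathcal Lg(a,b)=\sum g(i,j)e^{-ia-jb}.$$
For functions on $(0,\infty)^2$, $\mathcal L$ denotes the usual Laplace integral. The continuous counterparts of our harmonic functions are
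$$U_n(u,v)=\operatorname{Im}\,(u+e^{\mathrm i\theta}v)^{n\nu},\qquad n\ge1 .$$
They are positive multiples of the functions $h_{\theta,n}$ of [H].

Hoang works with the Cohen–Boxma loop [CB]. This is a continuous loop $(x(s),y(s))$, $0\le s\le1$, in $\{K=0\}$. It starts and ends at $(1,1)$, and satisfies $|x(s)|=|y(s)|<1$ for $0<s<1$. His first technical hypothesis is:

**(K1)** $x(s)$ and $y(s)$ trace Jordan curves $\mathcal S_1,\mathcal S_2$ with opposite orientations, and have continuous non-zero derivatives for $0<s<1$.

(In [H] the derivatives are assumed non-zero where they exist. They do exist, by the implicit function theorem: the root defining the loop is simple when $\mathcal S_1$ has no double point.)

Write $\mathcal S_i^+$ for the interior of $\mathcal S_i$. Hoang also assumes (K2), that the curves have no cusp, and (K3), that the derivative of the welding homeomorphism has power asymptotics. We use neither.

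### Statement

**Theorem.** *Assume (H). There are functions $\psi_1,\psi_2$, holomorphic in $\mathbb D$ with real Taylor coefficients, with the following properties. For $n\ge1$ put*
$$P_n(X)=(X-\psi_1(0))^{\lceil n/2\rceil}(X-\psi_2(0))^{\lfloor n/2\rfloor},\qquad H_n(x,y)=\frac{P_n(\psi_1(x))-P_n(\psi_2(y))}{K(x,y)} .$$

**(a)** *$H_n$ is holomorphic in $\mathbb D^2$ and is the generating function of a harmonic function $h_n$. Moreover $h_1>0$ on $\mathbb N^2$.*

**(b)** *At each point only finitely many $h_n$ are non-zero. The map $\sum_{n\ge1}a_nt^n\mapsto\sum_{n\ge1}a_nh_n$ is an isomorphism from $t\,\mathbb R[[t]]$ onto the space of harmonic functions.*

**(c)** *The function $\Lambda(t)=-t^\nu\psi_1(e^{-t/\sigma_1})$ is positive and slowly varying at $0$. For all $a,b>0$,*
$$\lim_{t\downarrow0}\ \frac{t^{n\nu+2}}{\Lambda(t)^n}\,\mathcal Lh_n\Big(\frac{ta}{\sigma_1},\frac{tb}{\sigma_2}\Big)=\frac{2(-1)^{n-1}}{\Gamma(n\nu+1)\sin\theta}\,\mathcal LU_n(a,b).\tag{1}$$
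*If $\mathbb E[|Z|^2\log(1+|Z|)]<\infty$, then $\Lambda(t)$ has a limit in $(0,\infty)$.*

**(d)** *Assume also (K1). Then $\psi_1,\psi_2$ map $\mathcal S_1^+,\mathcal S_2^+$ conformally onto the two sides of a Jordan curve through $\infty$. They tend to $\infty$ at $1$ within $\overline{\mathcal S_i^+}$, and $\psi_1(x(s))=\psi_2(y(s))$. These properties determine the pair up to a common affine map.*

Replacing $\psi_i$ by $\lambda\psi_i+\mu$ multiplies $H_n$ by $\lambda^n$. For maps commuting with conjugation, $\lambda$ and $\mu$ are real. So by (d), our $h_n$ are those of [H] up to non-zero real factors, and (a)–(c) give the two main theorems of [H] (Theorems 2 and 3 there).

### The normalisation in (1)

With $m=1/t$, formula (1) says that $m^{-n\nu}\Lambda(1/m)^{-n}h_n(\lfloor m\sigma_1u\rfloor,\lfloor m\sigma_2v\rfloor)$ converges to a non-zero multiple of $U_n$ in the sense of Laplace transforms. This corrects the formula printed in [H] in three ways.

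Two are slips, visible for the walk $p_{\pm1,0}=1/8$, $p_{0,\pm1}=3/8$ or its lazy version. There $\nu=2$, and $ij$ and $ij(3i^2-j^2)$ are harmonic. So the exponent is $n\nu$ rather than $n\nu+1$, and the $\sigma_i$ are needed when they differ.

The third is the factor $\Lambda$, which [H] takes to be constant. By (1), this is legitimate exactly when $\Lambda$ has a limit in $(0,\infty)$. Part (c) gives such a limit under much less than the fourth moment that [H] uses to verify (K3). Some condition is necessary:

**Proposition.** *There is a walk satisfying (H1)–(H4) and (K1)–(K3) of [H] for which $\Lambda(t)\to\infty$.*

### Earlier work and what is new

Raschel [R] expressed the positive harmonic function of a small-step walk through a conformal map. Nessmann [N] describes all harmonic and polyharmonic functions for such walks. Hoang, Raschel and Tarrago [HRT] treated symmetric walks with large negative jumps. The polynomials $P_n$ and the triangularity argument for (b) are theirs.

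For non-symmetric walks with large jumps, the only proof I know is Hoang's [H]. It continues the branches of $K=0$ case by case, uses corner asymptotics of Riemann maps, proves a quasisymmetry estimate, and applies the quasiconformal welding theorem.

The proof below needs none of these steps, nor the Riemann mapping theorem, and it uses no lemma of [H] or [HRT]. It also gives more:

- Parts (a)–(c) hold without (K1)–(K3), and $H_n$ is holomorphic in the whole bidisc.
- The function $h_1$ is positive. This confirms Conjecture 1 of [HRT], that $h_1$ is *the* positive harmonic function, whenever the latter is unique. We do not address uniqueness.

That harmonic functions produce invariants of the kernel was noted in [R, LR]. Monotonicity under translation is used systematically in [I]. The logarithmic moment condition, and slowly varying corrections when it fails, appear in Denisov and Wachtel [DW]. Their construction of a positive harmonic function also needs a moment of order $\nu$, and we do not use it.

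## 2. A positive harmonic function

Each of $Z_1$, $Z_2$, $Z_1+Z_2$ is centred and non-constant, so takes a positive value. Thus some step has $k=1$, some step has $\ell=1$, and one of $p_{1,1},p_{0,1},p_{1,0}$ is positive.

**Lemma 1.** *There is a harmonic function $h$, non-decreasing in each coordinate, with $h(1,1)=1$, such that for some constants $C,d$,*
$$h(i,j)\le C\Big(1+\frac{i+j}{n}\Big)^{d}h(n,n)\qquad(i,j,n\in\mathbb N).\tag{2}$$

*Proof.* Let $g_N(z)$ be the probability that the walk started at $z$ enters $[N,\infty)^2$ before leaving $\mathbb N^2$, with $g_N=0$ outside $\mathbb N^2$. Translating paths shows that $g_N$ is non-decreasing in each coordinate. It satisfies the mean value equation on $\mathbb N^2\setminus[N,\infty)^2$.

Also $g_N>0$ on $\mathbb N^2$. If $p_{1,1}>0$, repeat that step. If $p_{0,1}>0$, go far up and then repeat a step with $k=1$. The case $p_{1,0}>0$ is symmetric.

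A non-degenerate Brownian motion started at $(1,1)$ has positive probability of staying in the open quadrant during $[0,1]$ and ending in $(2,\infty)^2$. This is an open set of paths, so Donsker's theorem gives $\liminf_n g_{2n}(n,n)>0$. Hence $c=\inf_n g_{2n}(n,n)>0$. By the strong Markov property and monotonicity,
$$g_N(n,n)\ge c\,g_N(2n,2n)\qquad(2n\le N).$$
Therefore $g_N(z)/g_N(1,1)$ is bounded in $N$ for each $z$. Let $h$ be a pointwise limit along a subsequence. It is harmonic and monotone, $h(1,1)=1$, and $h(2n,2n)\le h(n,n)/c$. Iterating this inequality gives (2). ∎

By (2), the generating function $H$ of $h$ converges in $\mathbb D^2$.

For any $g$ vanishing outside $\mathbb N^2$ and any $i,j\ge1$, the coefficient of $x^iy^j$ in $KG$ is $g(i,j)-\mathbb E\,g((i,j)+Z)$. Hence
$$g\text{ is harmonic}\iff KG\text{ contains no monomial divisible by }xy.\tag{3}$$
We **define**
$$\psi_1(x)=K(x,0)H(x,0),\qquad \psi_2(y)=K(0,0)-K(0,y)H(0,y).$$
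These functions are holomorphic in $\mathbb D$, and $-\psi_1$ and $\psi_2$ are non-zero series with non-negative coefficients. By (3),
$$K(x,y)H(x,y)=\psi_1(x)-\psi_2(y).\tag{4}$$

## 3. Proof of (a) and (b)

Write $P_n(X)=\prod_{j=1}^n(X-r_j)$, where $r_j=\psi_1(0)=-p_{1,1}$ for odd $j$, and $r_j=\psi_2(0)=0$ for even $j$. By (4) and telescoping,
$$H_n=H\cdot\sum_{m=1}^n\ \prod_{j<m}(\psi_1(x)-r_j)\prod_{m<j\le n}(\psi_2(y)-r_j).\tag{5}$$
So $H_n$ is holomorphic in $\mathbb D^2$ and $H_1=H$. By (3), $h_n$ is harmonic. This proves (a).

In the $m$-th term of (5), each pair of indices $\{2r-1,2r\}$ not containing $m$ supplies a factor vanishing at the origin. So $H_n$ vanishes there to order at least $\lfloor n/2\rfloor-1$. Every sum $\sum a_nh_n$ is therefore finite at each point, and harmonic. It remains to show that each harmonic $g$ has exactly one such expansion.

*Case $p_{1,1}>0$.* Here $K$ is invertible in $\mathbb R[[x,y]]$. By (3), $g\mapsto KG$ identifies the harmonic functions with the formal series in the monomials
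$$1,\ x,\ y,\ x^2,\ y^2,\ \dots$$
We have $\psi_1(0)\ne\psi_2(0)$, $-\psi_1'(0)\ge p_{1,1}h(2,1)>0$ and $\psi_2'(0)\ge p_{1,1}h(1,2)>0$. So $P_n(\psi_1(x))$ has order exactly $\lceil n/2\rceil$, and $P_n(\psi_2(y))$ has order exactly $\lfloor n/2\rfloor$. Thus the first monomial of the list that occurs in $KH_n$ is the $n$-th. The system $KG=\sum a_nKH_n$ is triangular with non-zero diagonal, so it has a unique solution.

*Case $p_{1,1}=0$.* Suppose $p_{0,1}>0$; otherwise exchange the roles of $x$ and $y$. Then $K(x,0)$ and $\psi_1(x)$ have order exactly $1$. By (5), $H_n(x,0)=H(x,0)\psi_1(x)^{n-1}$ has order exactly $n-1$. So there is a unique sequence $(a_n)$ for which $D=G-\sum a_nH_n$ vanishes at $y=0$.

If $D\neq0$, let $y^mD_m(x)$ be its lowest term in $y$, so that $m\ge1$. The lowest term of $KD$ is then $y^mK(x,0)D_m(x)$, which is non-zero and divisible by $xy$. This contradicts (3). Hence $D=0$, and (b) is proved. ∎

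## 4. The scaling limit

Let $\Pi=\{\operatorname{Re}a>0\}$. For $a,b\in\Pi$ put
$$A(a)=-\psi_1(e^{-a/\sigma_1}),\qquad B(b)=\psi_2(e^{-b/\sigma_2}),$$
$$L(a,b)=\mathcal Lh(a/\sigma_1,b/\sigma_2),\qquad R(a,b)=\mathbb E\,e^{aZ_1/\sigma_1+bZ_2/\sigma_2}-1 .$$
Positivity of the coefficients gives $|A(a)|\le A(\operatorname{Re}a)$, and likewise for $B$ and $L$. Equation (4) becomes
$$R(a,b)L(a,b)=A(a)+B(b).\tag{6}$$
Let
$$q(a,b)=a^2-2ab\cos\theta+b^2=(b-e^{\mathrm i\theta}a)(b-e^{-\mathrm i\theta}a).$$
When $\operatorname{Re}w$ is bounded above, $|e^w-1-w-w^2/2|\le C|w|^2\min(1,|w|)$. Since $Z_1,Z_2\le1$, it follows that for $r=|a|+|b|\le1$,
$$|R(a,b)-\tfrac12q(a,b)|\le Cr^2\varepsilon(r),\qquad \varepsilon(r):=\mathbb E\big[|Z|^2\min(1,r|Z|)\big].\tag{7}$$
By dominated convergence, $\varepsilon(r)\to0$ as $r\to0$.

The continuous analogue of (6) is
$$q(a,b)\,\mathcal LU_n(a,b)=\Gamma(n\nu+1)\sin\theta\,\big(a^{-n\nu}-(-1)^nb^{-n\nu}\big)\qquad(a,b>0).\tag{8}$$
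Indeed, $F=(u+e^{\mathrm i\theta}v)^{n\nu}$ satisfies $\partial_vF=e^{\mathrm i\theta}\partial_uF$. Integration by parts gives
$$(b-e^{\mathrm i\theta}a)\,\mathcal LF=\Gamma(n\nu+1)\big(a^{-n\nu-1}-(-1)^ne^{\mathrm i\theta}b^{-n\nu-1}\big).$$
Multiplying by $b-e^{-\mathrm i\theta}a$ and taking imaginary parts gives (8).

**Lemma 2.** *As $t\downarrow0$, both $A(ta)/A(t)$ and $B(ta)/A(t)$ tend to $a^{-\nu}$, locally uniformly in $\Pi$. In particular $A(t)\to\infty$.*

*Proof.* **Compactness.** Put
$$N_t=h(\lceil1/t\rceil,\lceil1/t\rceil),\qquad f_t(u,v)=h(\lceil\sigma_1u/t\rceil,\lceil\sigma_2v/t\rceil)/N_t .$$
By Lemma 1, $0\le f_t\le C(1+u+v)^d$, and $f_t\ge1$ where $\sigma_1u,\sigma_2v\ge1$. Take any sequence $t\to0$. Along a subsequence, $f_t/(1+u+v)^d$ converges weak-$*$ in $L^\infty$. So $\mathcal Lf_t\to\mathcal Lf$ on $\Pi^2$, for some $f$ satisfying the same bounds.

Integrating over lattice cells gives
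$$\mathcal Lf_t(a,b)=\frac{e^{ta/\sigma_1}-1}{a}\cdot\frac{e^{tb/\sigma_2}-1}{b}\cdot\frac{L(ta,tb)}{N_t}.$$
By (6) and (7), $(A(ta)+B(tb))/N_t$ therefore tends to $\frac12\sigma_1\sigma_2\,q\,\mathcal Lf$. Both summands are non-negative for real arguments, so each is locally bounded in $\Pi$. By Montel's theorem, along a further subsequence they converge locally uniformly to holomorphic functions $\alpha,\beta$ with
$$\alpha(a)+\beta(b)=\tfrac12\sigma_1\sigma_2\,q(a,b)\,\mathcal Lf(a,b).\tag{9}$$
Evaluating (9) at $(\operatorname{Re}a,\operatorname{Re}a)$ gives $|\alpha(a)|,|\beta(a)|\le C(1+(\operatorname{Re}a)^{-d})$.

**Liouville's theorem.** For $w\ne0$ define, with principal powers,
$$\Phi(w)=\begin{cases}\alpha(w^{-1/\nu}),&\operatorname{Re}w\ge0,\\ -\beta((-w)^{-1/\nu}),&\operatorname{Re}w\le0.\end{cases}$$
Here $\alpha$ and $\beta$ are evaluated in the sector $|\arg|\le\theta/2$. For imaginary $w$ the two evaluation points have ratio $e^{\pm\mathrm i\theta}$, so $q$ vanishes and the two definitions agree by (9). By Morera's theorem, $\Phi$ is holomorphic in $\mathbb C\setminus\{0\}$. Since $|\Phi(w)|\le C(1+|w|^{d/\nu})$, it is a polynomial $\sum c_nw^n$. Its coefficients are real, since it is real on the real axis.

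**Positivity.** For $a,b>0$ we have $\alpha(a)=\Phi(a^{-\nu})$ and $\beta(b)=-\Phi(-b^{-\nu})$. Compare (9) with (8). By injectivity of the Laplace transform, $f=\sum_{n\ge1}c_n'U_n$ almost everywhere, where $c_n'$ is a positive multiple of $c_n$.

The function $U_n$ is homogeneous of degree $n\nu$. It is positive for $n=1$ and changes sign for $n\ge2$. Since $f\ge0$ and $f\neq0$, the polynomial $\Phi$ must have degree $1$, with $c_1>0$. Thus $\alpha(a)=c_0+c_1a^{-\nu}$ and $\beta(a)=-c_0+c_1a^{-\nu}$. Both are non-negative on $(0,\infty)$, so $c_0=0$.

Dividing by $A(t)/N_t\to c_1$ gives the stated limits along the subsequence. The original sequence was arbitrary, so they hold as $t\downarrow0$. Finally, $A$ is monotone and $A(t/2)/A(t)\to2^\nu>1$, so $A(t)\to\infty$. ∎

*Proof of (1).* By Lemma 2, $\Lambda(t)=t^\nu A(t)$ is slowly varying. By the definition of $H_n$,
$$\mathcal Lh_n\Big(\frac{ta}{\sigma_1},\frac{tb}{\sigma_2}\Big)=\frac{P_n(B(tb))-P_n(-A(ta))}{R(ta,tb)}.$$
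Multiply by $t^2/A(t)^n$. Since $P_n$ is monic of degree $n$ and $q(a,b)>0$, Lemma 2 and (7) give the limit
$$\frac{2\big(b^{-n\nu}-(-1)^na^{-n\nu}\big)}{q(a,b)}.$$
By (8), this is the right side of (1). ∎

The last sentence of (c) is proved in Section 6.

## 5. Proof of (d)

The identity $\psi_1(x(s))=\psi_2(y(s))$ for $0<s<1$ is immediate from (4). Let $J\subset\mathbb C$ be the curve traced by this common value. It is a $C^1$ image of an interval, so it has zero area. Reversing $s$ if necessary, assume that $\mathcal S_1$ is positively oriented.

**Behaviour near $1$.** Near either end of the loop, write $x(s)=e^{-a(s)/\sigma_1}$ and $y(s)=e^{-b(s)/\sigma_2}$, with $a,b\to0$ in $\Pi$. Since $R(a,b)=0$, (7) gives $q(a,b)=o(|a|^2+|b|^2)$. By continuity, $b/a$ tends to $e^{\mathrm i\theta}$ or $e^{-\mathrm i\theta}$ at each end. So
$$\arg b(s)-\arg a(s)\to\delta_0\ \ (s\to0),\qquad \arg b(s)-\arg a(s)\to\delta_1\ \ (s\to1),\tag{10}$$
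with $\delta_0,\delta_1\in\{\pm\theta\}$.

Since $|x|=|y|$ and $|a|\sim|b|$, the ratio of $\cos\arg a$ to $\cos\arg b$ tends to $\sigma_1/\sigma_2$. If one of these cosines tended to $0$ along a sequence, so would the other. Then $\arg b-\arg a$ would accumulate at $0$ or $\pm\pi$, contrary to (10).

So both curves approach $1$ non-tangentially. Together with their interiors, they lie in the convex hull $W$ of the point $1$ and some disc $|z|\le\rho<1$. By Lemma 2, as the variable tends to $1$ in $W$,
$$\psi_1(e^{-a/\sigma_1})\sim-A(|a|)\,e^{-\mathrm i\nu\arg a},\qquad \psi_2(e^{-b/\sigma_2})\sim A(|b|)\,e^{-\mathrm i\nu\arg b}.\tag{11}$$
In particular both functions tend to $\infty$.

**Counting preimages.** Fix $w\in\mathbb C\setminus J$. Let $n_i(w)$ be the number of solutions of $\psi_i=w$ in $\mathcal S_i^+$, with multiplicity. Restrict each curve to $\eta\le s\le1-\eta$ and close it by a chord. This gives loops $\gamma_1,\gamma_2$ in $W\cap\mathbb D$.

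By (11), $\psi_i=w$ has finitely many solutions in $W$, and none lies on $\mathcal S_i$. For small $\eta$, the loop $\gamma_i$ has the same winding number as $\mathcal S_i$ around each of them. It does not wind around points outside $W$. The orientations are opposite, so the argument principle gives
$$2\pi\big(n_1(w)+n_2(w)\big)=\Delta_{\gamma_1}\arg(\psi_1-w)-\Delta_{\gamma_2}\arg(\psi_2-w).$$
The contributions of $\eta\le s\le1-\eta$ cancel exactly. By (10) and (11), the contribution of the two chords tends to $\nu(\delta_0-\delta_1)\in\{0,\pm2\pi\}$ as $\eta\to0$.

So $n_1+n_2$ is constant on $\mathbb C\setminus J$, and at most $1$. It is not $0$, because the open set $\psi_1(\mathcal S_1^+)$ is not contained in $J$. Hence
$$n_1(w)+n_2(w)=1\qquad(w\notin J).$$
The maps are open and $\mathbb C\setminus J$ is dense, so no point of $\mathbb C$ has two preimages. Thus $\psi_1,\psi_2$ are conformal onto disjoint domains $\Omega_1,\Omega_2$ covering $\mathbb C\setminus J$. A point of $J$ lies in the closure of both domains, and hence in neither domain.

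**The curve $J$ is simple.** Suppose $s\ne s'$ give the same point $w$. Take the parts of $\mathcal S_1^+$ near $x(s)$ and near $x(s')$, and the part of $\mathcal S_2^+$ near $y(s)$. Their images are disjoint. At these three points the curves are smooth and the maps are holomorphic and non-constant. So each image contains a small sector with vertex $w$ and opening $3\pi/4$. Three such sectors cannot be disjoint.

Therefore $J\cup\{\infty\}$ is a Jordan curve with sides $\Omega_1,\Omega_2$. By compactness, $\psi_i$ is a homeomorphism from $\overline{\mathcal S_i^+}$ onto $\Omega_i\cup J\cup\{\infty\}$.

**Uniqueness.** Let $(\varphi_1,\varphi_2)$ be another pair whose continuous boundary extensions have the properties in (d). The maps $\varphi_i\circ\psi_i^{-1}$ agree on $J$. They form a continuous function on $\mathbb C$, holomorphic off the locally rectifiable curve $J$. By Morera's theorem, in Painlevé's form, this function is entire. It is injective on the dense set $\mathbb C\setminus J$, hence injective by openness, hence affine. ∎

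## 6. The slowly varying factor

We use an averaging argument in the spirit of Carleman's formula. Put $\zeta=e^{\mathrm i\theta/2}$, so that $\zeta^\nu=\mathrm i$ and $q(\zeta,\bar\zeta)=0$. Define
$$F(z)=z^\nu\big(A(z)+B(z)\big),\qquad I(t)=\int_{-\theta/2}^{\theta/2}F(te^{\mathrm i\phi})\,d\phi .$$
Then $I(t)$ is real, and $I(t)\sim2\theta\Lambda(t)$ by Lemma 2. On $F(te^{\mathrm i\phi})$ we have $t\partial_t=-\mathrm i\partial_\phi$. Using conjugation symmetry and then (6),
$$tI'(t)=2\operatorname{Im}F(t\zeta)=2t^\nu\operatorname{Re}\big(A(t\zeta)+B(t\bar\zeta)\big)=2t^\nu\operatorname{Re}\big[(RL)(t\zeta,t\bar\zeta)\big].$$

By (6), (7) and Lemma 2, $t^2L(ta,tb)/A(t)$ tends to $2(a^{-\nu}+b^{-\nu})/q(a,b)$ wherever $q\ne0$. This includes all real points, so the family is locally bounded in $\Pi^2$. By Vitali's theorem it converges throughout $\Pi^2$ to a holomorphic function. The value of the limit at $(\zeta,\bar\zeta)$ is
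$$\lim_{\phi\to\theta/2}\frac{2\cos\nu\phi}{\cos2\phi-\cos\theta}=\frac{\nu}{\sin\theta}.$$
Consequently
$$\frac{tI'(t)}{I(t)}=\operatorname{Re}\Big[\Big(\frac{\nu}{\theta\sin\theta}+o(1)\Big)\frac{R(t\zeta,t\bar\zeta)}{t^2}\Big].\tag{12}$$

*End of the proof of (c).* By (7) and (12), $|(\log I)'(t)|\le C\varepsilon(t)/t$ for small $t$. Moreover
$$\int_0^1\frac{\varepsilon(t)}t\,dt=\mathbb E\big[|Z|^2(1+\log|Z|);\,Z\ne0\big].$$
Under the logarithmic moment condition this is finite. So $\log I(t)$ converges as $t\downarrow0$, and $\Lambda$ has a limit in $(0,\infty)$. ∎

*Proof of the Proposition.* For a small $c>0$, put $p_{-k,-k}=c/(k^3\log^2k)$ for $k\ge2$. Put mass $\sum_{k\ge2}kp_{-k,-k}$ at $(1,1)$, and spread the remaining mass uniformly over $\{-1,0,1\}^2$.

This walk is centred, has finite variance and charges all nine small steps, so it satisfies (H1)–(H4). It is symmetric. For symmetric walks (K1) and (K2) hold and the welding homeomorphism is the identity, as noted at the end of §3.1 of [H]. So (K3) holds too.

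By symmetry, $R(t\zeta,t\bar\zeta)$ is real. Since $q(\zeta,\bar\zeta)=0$, it equals $\mathbb E[e^w-1-w-w^2/2]$, where $w=t(\zeta Z_1+\bar\zeta Z_2)/\sigma_1$. The nine small steps contribute $O(t^3)$.

For the step $(-k,-k)$, the number $w=-2kt\cos(\theta/2)/\sigma_1$ is negative. So $e^w-1-w-w^2/2$ is at most $0$, and at most $-w^2/4$ once $w\le-4$. Thus, for small $t$ and some constants $c',c''>0$,
$$\frac{R(t\zeta,t\bar\zeta)}{t^2}\le O(t)-c'\sum_{k\ge C/t}\frac1{k\log^2k}\le-\frac{c''}{\log(1/t)}.$$
The integral of $1/(t\log(1/t))$ diverges at $0$. By (12), $\log I(t)\to+\infty$ as $t\downarrow0$, and so $\Lambda(t)\to\infty$. ∎
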